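\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[british]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FN}{\mathcal{F}_N}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\bg}{\mathfrak{b}}
\newcommand{\cg}{\mathfrak{c}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\Pg}{\mathfrak{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}_{2g}}
\newcommand{\Sp}{\mathrm{Sp}_{2g}}
\newcommand{\Aut}{\mathrm{Aut}}
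\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tp}{^{\mathrm{t}}}
\newcommand{\Kr}{K^{\mathrm{r}}}
\newcommand{\Nr}{N_{\Phi^{\mathrm{r}}}}
\newcommand{\NO}{N_{\Phi^{\mathrm{r}},\OO}}
\newcommand{\HO}{H_{\Phi,\OO}}
\newcommand{\modstar}{\ \mathrm{mod}^{\times}\,}
\newcommand{\mat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}

\title[Explicit Shimura reciprocity from Fourier expansions]
{A proof of the explicit reciprocity law for Siegel modular functions
from Fourier expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Streng's explicit form of Shimura's reciprocity law, for every
dimension, level and order, from a Kronecker congruence for Fourier
expansions. The proof uses neither Shimura's ad\`elic law nor the main
theorem of complex multiplication, and no abelian variety is reduced
modulo a prime.
\end{abstract}

\maketitle

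\section{Introduction}

The Fourier expansion of the modular function $j$ satisfies
$j(\tau)^p\equiv j(p\tau)$ modulo~$p$. From this one derives the congruence
$j(\bg)^p\equiv j(\pg^{-1}\bg)$ for lattices $\bg$ in an imaginary quadratic
field and primes $\pg$ of norm~$p$, and then the Galois action on the
numbers~$j(\bg)$. This is the analytic approach to complex multiplication
of Hasse~\cite{hasse} and Deuring~\cite{deuring}.

For Siegel modular functions, the Galois action on values at CM points is
given by Shimura's reciprocity law
\cite{shimura-models,shimura-fourier,shimura-theta}. In order to compute
class invariants, Streng~\cite{streng} put it in the form
\begin{equation}\label{eq:intro}
f(\tau)^{[\ag]}=f^U(\tau'),
\end{equation}
with an explicit point $\tau'$ and an explicit matrix $U$ modulo the level.

Streng deduces \eqref{eq:intro} from Shimura's ad\`elic law. That deduction
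is short, but the law rests on the theory of canonical models, which in turn
rests on the main theorem of complex multiplication for abelian varieties
\cite{shimura-taniyama,milne}. Yang~\cite{yang} gave a direct proof, based on
that main theorem and on the moduli interpretation of the Siegel modular
variety over~$\QQ$. Congruence methods in several variables go back to Hecke.
Baily and Karel developed them for Hilbert modular functions
(see~\cite{karel}), and Baily~\cite{baily} derived the Siegel case of
Shimura's law from the Hilbert case.\footnote{The methods of
\cite{baily,karel,yang} are described here from memory.}

We show that the classical approach works directly on the Siegel upper half
space, and gives a short proof of~\eqref{eq:intro}.

\subsection{Summary of results}

We prove the three theorems that make up the main result of~\cite{streng},
in their original generality (Theorems \ref{thm:general},
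\ref{thm:idealgroup} and~\ref{thm:special}).

The problem is to recognise which of the many $p$-neighbours of a period
lattice lifts its image under Frobenius. We do so by $p$-adic size. Let
$h_0,\ldots,h_n$ be forms of weight $k$ with integer coefficients that embed
the modular variety. For a matrix $W$ of periods, put
\[
x(W)=(h_0(W):\cdots:h_n(W)),\qquad s(W)=\max_i|h_i(W)|_p .
\]
If $W'$ spans a $p$-neighbour containing the lattice of $W$, with a matching
level structure, then Fourier expansions show that
\[
s(W')\geq |p|_p^{gk}\,s(W),\qquad
\text{and that equality implies}\quad x(W')\equiv x(W)^p .
\]
At a CM point, the powers of a prime of the reflex field give a chain of
neighbours that returns to a multiple of its starting point. The multiplier
forces equality at every step. The resulting congruence implies that the CM
point is algebraic, and Chebotarev's theorem turns it into~\eqref{eq:intro}.

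Besides class field theory and textbook facts, we quote three results. Two
concern modular forms over $\CC$ and say nothing about Galois actions or CM
points (Theorems \ref{thm:igusa} and~\ref{thm:bb}). The third is the
Bertini--Noether theorem of commutative algebra (Theorem~\ref{thm:bn}). We
need no ad\`eles, canonical models or moduli schemes, and no arithmetic of
abelian varieties.

Several ideas are borrowed. The use of a closed chain imitates the classical
factorisation of quotients of values of~$\Delta$
\cite[Chapter~12]{lang-ef}. Lemma~\ref{lem:bound} is a weak $q$-expansion
principle, and like the full one~\cite{faltings-chai} it comes from
irreducibility modulo~$p$. For Kronecker congruences of higher level with
$g=1$, see also~\cite{jks}. The treatment of bases in
Section~\ref{ssec:bases} and the deduction of the other two theorems from
Theorem~\ref{thm:general} follow~\cite{streng}.

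\subsection{Overview of content}

Section~\ref{sec:statement} gives the notation and the statements.
Section~\ref{sec:integer} reproves the known rationality properties of
modular forms that are needed to define~$f^U$. A reader who accepts these can
go from Section~\ref{ssec:coordinates} to the main argument, which occupies
Sections \ref{sec:congruence} and~\ref{sec:proof}.

\section{Definitions and statement of the main results}\label{sec:statement}

\subsection{The upper half space and the symplectic groups}

Fix positive integers $g$ and~$N$. Write $\ee(z)=\exp(2\pi iz)$ and
$\zeta_N=\ee(1/N)$. Let $\HH_g$ be the space of symmetric complex $g\times g$
matrices whose imaginary part is positive definite. In $g\times g$ blocks,
put $\Omega=\mat{0}{1}{-1}{0}$ and $i(t)=\mat{1}{0}{0}{t}$. The group
$\GSp(R)$ consists of the matrices $M$ over $R$ with
$M\Omega M\tp=\nu(M)\Omega$ for a unit $\nu(M)$, or equivalently with
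$M\tp\Omega M=\nu(M)\Omega$. The kernel of $\nu$ is $\Sp(R)$. The subgroup
$\GSp(\QQ)^+$ where $\nu>0$ acts on $\HH_g$ by
$\mat{a}{b}{c}{d}\tau=(a\tau+b)(c\tau+d)^{-1}$.

We use three standard facts about $\Sp(\ZZ)$ \cite{freitag,newman}. It is
generated by $\Omega$ and the matrices $\mat{1}{b}{0}{1}$ with $b$ symmetric.
It maps onto $\Sp(\ZZ/N\ZZ)$, with kernel denoted by~$\Gamma_N$. Finally,
every element of $\GSp(\QQ)$ has the form $\gamma\mat{a}{b}{0}{d}$ with
$\gamma\in\Sp(\ZZ)$.

A \emph{frame} is a complex $2g\times g$ matrix $W=\binom{W_1}{W_2}$ such
that $W_2$ is invertible and $\tau(W):=W_1W_2^{-1}$ lies in~$\HH_g$. If
$M\in\GSp(\QQ)^+$, then $MW$ is a frame and $\tau(MW)=M\tau(W)$.

\subsection{Modular forms and group actions}

In weight $k$, put $(h|M)(\tau)=\det(c\tau+d)^{-k}h(M\tau)$ for
$M=\mat{a}{b}{c}{d}\in\GSp(\QQ)^+$. Let $\MM_k(N)$ be the space of
holomorphic functions on $\HH_g$ that are fixed by $\Gamma_N$ under this
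action, and are holomorphic at the cusps if $g=1$. Such a form has an
expansion
\[
h(\tau)=\sum_T a_T\,\ee(\Tr(T\tau)/N),
\]
where $T$ ranges over the positive semidefinite half-integral matrices. For
$\sigma\in\Aut(\CC)$, let $\sigma(h)$ be the series with coefficients
$\sigma(a_T)$.

Let $\FN$ be the field of quotients $f=f_1/f_2$ of forms of level $N$ and of
the same weight whose coefficients lie in $\QQ(\zeta_N)$. Given
$U\in\GSp(\ZZ/N\ZZ)$, write $U\equiv i(t)\gamma$ with $\gamma\in\Sp(\ZZ)$,
take $\sigma$ with $\sigma(\zeta_N)=\zeta_N^t$, and put
\begin{equation}\label{eq:action}
f^U(\tau)=\frac{\sigma(f_1)}{\sigma(f_2)}(\gamma\tau).
\end{equation}
This is a right action on $\FN$, as we check in Section~\ref{sec:integer}.

\subsection{Complex multiplication}

A reference for this subsection and the next is~\cite[Chapter~1]{lang-cm}.
Let $K$ be a CM field of degree $2g$, and let $\Phi$ be a CM type, viewed
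also as a map $K\to\CC^g$. Let $\xi\in K$ be such that $\phi(\xi)$ is
positive imaginary for all $\phi\in\Phi$, and put
$E_\xi(y,z)=\Tr_{K/\QQ}(\overline{y}z\xi)$. Let $\bg\subset K$ be a lattice
with a basis $B$ that is \emph{symplectic} for $E_\xi$, meaning that its Gram
matrix is~$\Omega$.

We regard $B$ as a column in $K^{2g}$. For $\mu\in K$, the rational matrix
$[\mu]$ is defined by $\mu B=[\mu]B$. Applying $\Phi$ to the entries of $B$
gives the rows of a frame $\Phi(B)$, and $\tau(B):=\tau(\Phi(B))$ is the
\emph{CM point} attached to $(\Phi,\bg,\xi,B)$. It is \emph{primitive} if
the endomorphism algebra of $\CC^g/\Phi(\bg)$ is~$K$.

Let $\OO=\{\mu\in K:\mu\bg\subset\bg\}$, and let $F$ be the least positive
integer with $F\OO_K\subset\OO$. The notation $\mu\equiv1\modstar N\OO$ means
that $\mu=a/b$ for non-zero $a,b\in\OO$ that are invertible modulo $NF\OO$
and satisfy $a-b\in N\OO$.

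\subsection{The type norm}

The reflex field $\Kr\subset\CC$ is the CM field generated by the numbers
$\prod_{\phi\in\Phi}\phi(y)$ with $y\in K$. The reflex type norm
$\Nr:\Kr\to K$ is the product of those embeddings $\psi:\Kr\to\overline{K}$
for which $\phi\circ\psi=\mathrm{id}$ holds for some extension
$\phi:\overline{K}\to\CC$ of an element of~$\Phi$. Thus, for $\phi\in\Phi$
and $\alpha\in\Kr$,
\begin{equation}\label{eq:factor}
\phi(\Nr(\alpha))=\alpha\cdot(\text{a product of conjugates of }\alpha).
\end{equation}
The same product defines $\Nr$ on fractional ideals, and we have
\begin{equation}\label{eq:norm}
\Nr(\alpha)\overline{\Nr(\alpha)}=N_{\Kr/\QQ}(\alpha),\qquad
\Nr(\ag)\overline{\Nr(\ag)}=N(\ag)\OO_K .
\end{equation}

Let $I(NF)$ be the group of fractional ideals of $\Kr$ coprime to~$NF$. For
$\ag\in I(NF)$, let $[\ag]$ be its Artin symbol on the ray class field
modulo~$NF$. Let $\NO(\ag)$ be the invertible fractional $\OO$-ideal coprime
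to $F$ that generates $\Nr(\ag)$ over~$\OO_K$.

\subsection{The main theorems}

In the following statements, which are Theorems 2.4, 2.5 and~2.9
of~\cite{streng}, the point $\tau=\tau(B)$ is a primitive CM point.

\begin{theorem}[General reciprocity law]\label{thm:general}
Suppose that $f\in\FN$ has no pole at~$\tau$. Then $f(\tau)$ belongs to the
ray class field of $\Kr$ modulo~$NF$.

Let $\ag\in I(NF)$, and let $C=MB$ be a basis of $\NO(\ag)^{-1}\bg$ that is
symplectic for $E_{N(\ag)\xi}$. Then $M\in\GSp(\QQ)^+$ and
$\nu(M)=N(\ag)^{-1}$. The matrix $M$ has an invertible reduction modulo~$N$,
and $U=(M\bmod N)^{-1}\in\GSp(\ZZ/N\ZZ)$ satisfies
\[
f(\tau)^{[\ag]}=f^U(M\tau)=f^U(\tau(C)).
\]
\end{theorem}

Let $\mathcal{H}(N)$ be the field generated over $\Kr$ by all these values
$f(\tau)$. Let $\HO(N)$ be the group of $\ag\in I(NF)$ for which some
$\mu\in K^\times$ satisfies
\begin{equation}\label{eq:mu}
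\NO(\ag)=\mu\OO,\qquad \mu\overline{\mu}=N(\ag),
\end{equation}
and also $\mu\equiv1\modstar N\OO$.

\begin{theorem}\label{thm:idealgroup}
The field $\mathcal{H}(N)$ is abelian over $\Kr$, its conductor divides $NF$,
and the Artin map induces an isomorphism
$I(NF)/\HO(N)\to\mathrm{Gal}(\mathcal{H}(N)/\Kr)$.
\end{theorem}

\begin{theorem}\label{thm:special}
If $\ag\in I(NF)$ and $\mu\in K^\times$ satisfy \eqref{eq:mu}, then
$f(\tau)^{[\ag]}=f^{[\mu]}(\tau)$ for all $f\in\FN$ without a pole at~$\tau$.
\end{theorem}

\section{Modular forms with integer coefficients}\label{sec:integer}

\subsection{Theta constants}

Proposition~\ref{prop:rational} below is known; see
Shimura~\cite{shimura-fourier}. To keep canonical models out of the argument,
we derive it from the following theorem by a standard computation with theta
series.

\begin{theorem}[Igusa {\cite{igusa64}, \cite[Chapter~V]{igusa72}}]
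\label{thm:igusa}
Let $D$ be an even positive integer and $r=D^2$. Let $\Gamma(r,2r)$ be the
group of $\mat{a}{b}{c}{d}\in\Gamma_r$ for which $2r$ divides the diagonals
of $b$ and~$c$. Let $S$ be the graded $\CC$-algebra generated by the products
of two theta constants
\[
\sum_{v\in c_1+\ZZ^g}\ee(\tfrac12v\tp\tau v+v\tp c_2),
\qquad c_1,c_2\in D^{-1}\ZZ^g .
\]
Then the graded ring $R$ of modular forms for $\Gamma(r,2r)$ is the integral
closure of $S$ in its field of fractions.
\end{theorem}

\begin{proposition}\label{prop:rational}
\textup{(1)} Let $h\in\MM_k(N)$ and $\sigma\in\Aut(\CC)$, with
$\sigma(\zeta_N)=\zeta_N^t$. Then $\sigma(h)\in\MM_k(N)$. If
$\gamma,\gamma'\in\Sp(\ZZ)$ satisfy $\gamma'\equiv i(t)^{-1}\gamma\,i(t)$
modulo~$N$, then
\begin{equation}\label{eq:compatible}
\sigma(h|\gamma)=\sigma(h)|\gamma'.
\end{equation}
\textup{(2)} The space $\MM_k(N)$ has a basis of forms with coefficients
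in~$\ZZ$.
\end{proposition}

\begin{proof}
Take $D=2N$, so that $\MM_k(N)\subset R$. By finite Fourier inversion, the
theta constants above span the same space as the series
\[
\Theta_a(\tau)=\sum_{v\equiv a\ (\mathrm{mod}\ r)}\ee(v\tp\tau v/2r),
\qquad a\in(\ZZ/r\ZZ)^g,
\]
which have integer coefficients. Regard $R$ as a subring of the domain of
formal Fourier series, with an extra variable recording the weight. The
automorphism $\sigma$ of this domain preserves $S$, so it preserves~$R$.

(1) Choose $t$ with $\sigma(\zeta_{2r})=\zeta_{2r}^t$, and suppose at first
that the congruence for $\gamma'$ holds modulo~$2r$. Let $Z$ be the column of
all products $\Theta_a\Theta_{a'}$. The matrix $\mat{1}{b}{0}{1}$ multiplies
$Z$ by $X_b\otimes X_b$, where $X_b$ is diagonal with entries
$\ee(a\tp ba/2r)$. By Poisson summation, $\Omega$ multiplies $Z$ by a
constant multiple of $J\otimes J$, where $J=(\ee(a\tp y/r))_{a,y}$. Hence
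$\mat{1}{0}{c}{1}=\Omega\mat{1}{-c}{0}{1}\Omega^{-1}$ multiplies $Z$ by
$Y_c\otimes Y_c$, where $Y_c=JX_{-c}J^{-1}$ has entries
\[
r^{-g}\sum_{y\bmod r}\ee\bigl((a-a')\tp y/r-y\tp cy/2r\bigr).
\]
Let $tt'\equiv1\pmod{2r}$. We have $\sigma(X_b)=X_{tb}$, and substituting
$t'y$ for $y$ gives $\sigma(Y_c)=Y_{t'c}$. So \eqref{eq:compatible} holds for
$h\in S$ when $\gamma$ is $\mat{1}{b}{0}{1}$ or $\mat{1}{0}{c}{1}$. These
matrices preserve $S$ and generate $\Sp(\ZZ)$, so it holds for all~$\gamma$.
It extends to $h\in\MM_k(N)$, because $h$ is a quotient of homogeneous
elements of~$S$. Taking $\gamma,\gamma'\in\Gamma_N$ gives
$\sigma(h)\in\MM_k(N)$, and then only the class of $\gamma'$ modulo $N$
matters.

(2) Choose finitely many Fourier coefficients that form a system of
coordinates on $\MM_k(N)$. By~(1), the dual basis is fixed by $\Aut(\CC)$,
so it has rational coefficients. It remains to bound the denominators of a
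member $h$ of this basis.

The integers $v\tp Tv\geq0$, for $v$ a standard basis vector or a sum of two
distinct ones, determine~$T$. Using them as exponents, we embed the Fourier
series of level $2r$ in a power series ring $\CC[[z]]$ in finitely many
variables. Then $\Theta_a\in\ZZ[[z]]$. The series $h$ satisfies a monic
equation over $S$, and an equation $s_2h=s_1$ with $s_1,s_2\in S$ in which
some coefficient of $s_2$ is~$1$. Apply a $\QQ$-linear projection
$\CC\to\QQ$ to the coefficients in both equations. We find that $h$ is
integral over $\ZZ[[z]]\otimes\QQ$ and lies in its field of fractions. This
ring is integrally closed, as $\ZZ[[z]]$ is, so it contains~$h$.
\end{proof}

By~(1), the matrices $i(t)$ act on~$\FN$. Taking $t=1$ in
\eqref{eq:compatible} shows that $\Sp(\ZZ/N\ZZ)$ acts on it too. For general
$t$, that identity says that the two actions combine to the
action~\eqref{eq:action}.

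\subsection{Projective coordinates}\label{ssec:coordinates}

\begin{theorem}[Satake, Baily, Cartan; see
{\cite[\S10]{baily-borel}, \cite[Chapter~II]{freitag}}]\label{thm:bb}
There is a weight $k>0$ such that $\MM_k(N)$ generates the $\CC$-algebra
$\bigoplus_{j\geq0}\MM_{jk}(N)$, and such that a basis of $\MM_k(N)$ defines
an isomorphism of analytic spaces from $\Gamma_N\backslash\HH_g$ to a Zariski
open subset of a projective variety $V\subset\PP^n_{\CC}$.
\end{theorem}

From now on we fix such a $k$, and a basis $h_0,\ldots,h_n$ of $\MM_k(N)$
with coefficients in~$\ZZ$. We evaluate a form $h$ of any weight $w$ at a
frame by the rule $h(W)=\det(W_2)^{-w}h(\tau(W))$. Then
\begin{equation}\label{eq:homogeneous}
h(MW)=(h|M)(W),\qquad h(W\lambda)=\det(\lambda)^{-w}h(W)
\end{equation}
for $M\in\GSp(\QQ)^+$ and $\lambda\in\GL_g(\CC)$. Put
\[
x(W)=(h_0(W):\cdots:h_n(W))\in\PP^n(\CC).
\]
Thus $x(W)=x(W')$ if and only if $\tau(W')\in\Gamma_N\tau(W)$.

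\section{A Kronecker congruence}\label{sec:congruence}

A \emph{$p$-adic absolute value} on $\CC$ is any non-archimedean absolute
value with $|p|<1$. Recall that a non-archimedean absolute value on a
subfield always extends to~$\CC$. Given such an absolute value, let $\|h\|$
be the supremum of the absolute values of the Fourier coefficients of a
form~$h$. This norm is ultrametric and submultiplicative, and it is finite by
Proposition~\ref{prop:rational}(2). The \emph{size} of a frame is
\[
s(W)=\max_i|h_i(W)|>0 .
\]
For $y,y'\in\PP^n(\CC)$, we write $y\equiv y'$ if the two points have the
same reduction over the residue field. The point $y^p$ is obtained by raising
each coordinate to the power~$p$.

\subsection{From coefficients to values}

\begin{theorem}[Bertini--Noether; see {\cite[9.2.6 and 9.7.7]{ega}}]
\label{thm:bn}
Let $A$ be a finitely generated commutative ring. If $A\otimes\CC$ is a
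domain, then $A/pA$ is a domain of the same dimension as $A\otimes\CC$ for
all but finitely many primes~$p$.
\end{theorem}

\begin{lemma}\label{lem:bound}
For all but finitely many primes $p$, every $p$-adic absolute value on $\CC$
has the following properties.
\begin{enumerate}
\item We have $\|h_i|\gamma\|\leq1$ for all $i$ and all $\gamma\in\Sp(\ZZ)$.
\item For every modular form $h$ of weight $jk$ and of any level, and every
frame~$W$,
\[
|h(W)|\leq s(W)^j\max_{\gamma\in\Gamma_N}\|h|\gamma\| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:compatible}, the finitely many forms $h_i|\gamma$ are
$\QQ(\zeta_N)$-linear combinations of $h_0,\ldots,h_n$. This gives~(1).

For (2), consider the graded ring $A=\ZZ[h_0,\ldots,h_n]=\bigoplus_jA_j$, and
put $e=g(g+1)/2$. We have $A_j\otimes\CC=\MM_{jk}(N)$, so $A\otimes\CC$ is a
domain of dimension $e+1$. We claim that for almost all $p$, Fourier
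expansion modulo $p$ is injective on every $A_j/pA_j$. By
Theorem~\ref{thm:bn}, we may assume that $A/pA$ is a domain of dimension
$e+1$. Its proper quotients have smaller dimension, so it is enough to find
$e+1$ of the $h_i$ whose expansions satisfy no homogeneous relation
modulo~$p$.

Let $\partial_1,\ldots,\partial_e$ be the partial derivatives on $\HH_g$,
multiplied by $N/2\pi i$ so that they preserve integrality of coefficients.
The map $\HH_g\to V$ has rank $e$ somewhere. So after renumbering, the series
\[
\det(h_i,\partial_1h_i,\ldots,\partial_eh_i)_{0\leq i\leq e}
\]
is non-zero, and it remains so modulo almost all~$p$. For such $p$, suppose
that $Q(h_0,\ldots,h_e)=0$ is a non-trivial homogeneous relation over $\FF_p$
of least degree. Euler's identity and the chain rule give a homogeneous
linear system for the series $(\partial Q/\partial X_i)(h_0,\ldots,h_e)$,
with the determinant above. So these series vanish, and minimality gives
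$\partial Q/\partial X_i=0$ for all~$i$. Then $Q$ is a $p$th power, which
contradicts minimality. This proves the claim.

By the claim, the matrix of Fourier coefficients of a $\ZZ$-basis of $A_j$
has a maximal minor prime to~$p$. By Cramer's rule, the coordinates of any
$h\in\MM_{jk}(N)$ in this basis have absolute value at most~$\|h\|$. The
basis consists of integer polynomials of degree $j$ in the $h_i$, so
$|h(W)|\leq\|h\|\,s(W)^j$. This is (2) for forms of level~$N$.

For $h$ of any level, let $\rho$ be the right-hand side of~(2). Take the
product
\[
\prod_{h'}(X-h')=X^m+u_1X^{m-1}+\cdots+u_m
\]
over the finite $\Gamma_N$-orbit of~$h$. Then $u_l\in\MM_{ljk}(N)$, and the
case already proved gives $|u_l(W)|\leq\rho^l$. By the ultrametric
inequality, the root $h(W)$ satisfies $|h(W)|\leq\rho$.
\end{proof}

We call $p$ \emph{good} if $p\nmid N$ and $p$ is not one of the exceptions in
Lemma~\ref{lem:bound}.

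\subsection{The congruence}

\begin{proposition}\label{prop:kronecker}
Fix a good prime $p$ and a $p$-adic absolute value on~$\CC$. Let
$P\in\GSp(\QQ)$ be an integer matrix with $\nu(P)=p$ and
$P\equiv i(p)\pmod N$. Then every frame $W$ satisfies
\[
s(W)\geq|p|^{gk}\,s(PW).
\]
If equality holds, then $x(W)\equiv x(PW)^p$.
\end{proposition}

\begin{proof}
Consider the following forms of level $Np$ and of weights $k$ and $(p+1)k$:
\[
h_i'=h_i|(p^{-1}P),\qquad \delta_{ij}=(h_i')^ph_j-(h_j')^ph_i .
\]
We claim that
\begin{equation}\label{eq:claim}
\|h_i'\|\leq1\qquad\text{and}\qquad\|\delta_{ij}\|\leq|p| .
\end{equation}
Write $P=\gamma\mat{a}{b}{0}{d}$ with $\gamma\in\Sp(\ZZ)$. The blocks are
integral and $a\tp d=p$, so $\det a$ divides $p^g$ and
\[
h_i'(\tau)=\det(a)^k\,(h_i|\gamma)\bigl((a\tau+b)d^{-1}\bigr).
\]
The substitution $\tau\mapsto(a\tau+b)d^{-1}$ only relabels the Fourier
coefficients and multiplies them by roots of unity. So if $p$ divides
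$\det a$, then Lemma~\ref{lem:bound}(1) gives $\|h_i'\|\leq|p|$, and
\eqref{eq:claim} follows.

Otherwise $a\in\GL_g(\ZZ)$, and after changing $\gamma$ we have $a=1$ and
$d=p$. Then $b$ is symmetric. A further change of $\gamma$ adds to $b$ any
symmetric matrix divisible by $p$, so we may assume $b\equiv0\pmod N$. Now
$P\equiv i(p)$ forces $\gamma\in\Gamma_N$. If $h_i$ has coefficients
$a_T\in\ZZ$, then
\[
h_i'(\tau)=h_i\Bigl(\frac{\tau+b}{p}\Bigr)
=\sum_Ta_T\,\zeta_p^{\Tr(Tb/N)}\,\ee(\Tr(T\tau)/Np).
\]
The $p$th power of this series is congruent to $h_i$ modulo $p\ZZ[\zeta_p]$,
and again \eqref{eq:claim} follows.

Acting on $h_i'$ and $\delta_{ij}$ by $\gamma_1\in\Gamma_N$ amounts to
replacing $P$ by $P\gamma_1$, which satisfies the same hypotheses. So
\eqref{eq:claim} holds on the whole $\Gamma_N$-orbits, and
Lemma~\ref{lem:bound}(2) gives
\[
|h_i'(W)|\leq s(W),\qquad |\delta_{ij}(W)|\leq|p|\,s(W)^{p+1}.
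\]
Since $h_i'(W)=p^{gk}h_i(PW)$ by \eqref{eq:homogeneous}, the first estimate
is the required inequality. In case of equality, divide the vectors
$(h_i(W))_i$ and $(h_i'(W))_i$ by a number of absolute value $s(W)$. Both
become integral, with non-zero reductions $(y_i)$ and~$(y_i')$. The second
estimate says that $(y_i')^py_j=(y_j')^py_i$ for all $i$ and~$j$, which is
the congruence.
\end{proof}

\section{Proof of the explicit reciprocity law}\label{sec:proof}

\subsection{Normalised bases}\label{ssec:bases}

For $\ag\in I(NF)$, put $\bg_\ag=\NO(\ag)^{-1}\bg$. The form $E_{N(\ag)\xi}$
is unimodular on $\bg_\ag$, as we see locally. At a prime $\ell\mid NF$, the
lattice agrees with $\bg$ and $N(\ag)$ is a unit. At any other $\ell$, the
order $\OO$ is maximal and the lattice is $y^{-1}(\bg\otimes\ZZ_\ell)$, where
$N(\ag)/y\overline{y}$ is a unit by~\eqref{eq:norm}. So $\bg_\ag$ has a
symplectic basis $C=MB$ for this form, unique up to $\Sp(\ZZ)$.

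Let $\ZZ'$ be the ring of rational numbers with denominator coprime to~$NF$.
Comparing Gram matrices gives $N(\ag)M\Omega M\tp=\Omega$, and we have
$\ZZ'\bg_\ag=\ZZ'\bg$ and $\Phi(C)=M\Phi(B)$. Therefore
\begin{equation}\label{eq:M}
M\in\GSp(\QQ)^+\cap\GL_{2g}(\ZZ'),\qquad \nu(M)=N(\ag)^{-1},\qquad
\tau(C)=M\tau(B).
\end{equation}
Call $C$ \emph{normalised} for $\ag$ if $M^{-1}\equiv i(N(\ag))\pmod N$.
Since $\Sp(\ZZ)$ maps onto $\Sp(\ZZ/N\ZZ)$, normalised bases exist, and they
form one $\Gamma_N$-orbit. So we can define
\[
x(\ag)=x(\Phi(C)),\qquad C\text{ normalised for }\ag .
\]
For the unit ideal we get $x(1)=x(\Phi(B))$.

\begin{lemma}\label{lem:ray}
Let $\alpha\in\Kr$ be non-zero with $\alpha\equiv1\modstar NF$, and put
$\mu=\Nr(\alpha)$. If $C$ is normalised for $\ag$, then $\mu^{-1}C$ is
normalised for~$\alpha\ag$. In particular, $x(\ag)$ depends only on the ray
class of $\ag$ modulo~$NF$.
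\end{lemma}

\begin{proof}
As products of conjugates of $\alpha^{\pm1}$, the elements $\mu^{\pm1}$ lie
in $1+NF\ZZ'\OO_K\subset1+N\ZZ'\OO$. Hence $\NO((\alpha))=\mu\OO$ and
$[\mu]\equiv1\pmod N$. Also $\mu\overline{\mu}=N((\alpha))\equiv1\pmod N$.
So $\mu^{-1}C=M[\mu]^{-1}B$ is a normalised symplectic basis of
$\bg_{\alpha\ag}$. Finally,
\begin{equation}\label{eq:scale}
\Phi(\mu^{-1}C)=\Phi(C)\,\mathrm{diag}(\Phi(\mu))^{-1},
\end{equation}
so the two bases give the same point of~$\HH_g$.
\end{proof}

\subsection{The congruence at CM points}

Call a prime $\pg\in I(NF)$ \emph{good} if its norm is a good prime $p$ that
is unramified in~$\Kr$. The good primes of $\Kr$ have density one.

\begin{proposition}\label{prop:frobenius}
Let $\pg$ be a good prime of norm $p$, and take any absolute value on $\CC$
that extends the $\pg$-adic one on~$\Kr$. Then $x(\ag\pg)\equiv x(\ag)^p$ for
all $\ag\in I(NF)$.
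\end{proposition}

\begin{proof}
Choose $m\geq1$ with $\pg^m=(\alpha)$ and $\alpha\equiv1\modstar NF$, and put
$\mu=\Nr(\alpha)$. For $0\leq j\leq m$, let $C_j$ be normalised for
$\ag\pg^j$, and let $s_j=s(\Phi(C_j))$. By Lemma~\ref{lem:ray}, we may take
$C_m=\mu^{-1}C_0$.

Write $C_j=P_jC_{j+1}$. The lattices increase with $j$, so $P_j$ is integral.
By \eqref{eq:M} and the normalisation, we have $\nu(P_j)=p$ and
$P_j\equiv i(p)\pmod N$. Proposition~\ref{prop:kronecker} gives
\begin{equation}\label{eq:chain}
s_{j+1}\geq|p|^{gk}s_j\qquad(0\leq j<m).
\end{equation}
On the other hand, $\alpha$ is an algebraic integer, so \eqref{eq:factor}
gives $|\phi(\mu)|\leq|\alpha|=|p|^m$ for all $\phi\in\Phi$. By
\eqref{eq:homogeneous} and \eqref{eq:scale},
\[
s_m=s_0\prod_{\phi\in\Phi}|\phi(\mu)|^k\leq|p|^{mgk}s_0 .
\]
So every inequality in \eqref{eq:chain} is an equality. The equality case of
Proposition~\ref{prop:kronecker}, with $W=\Phi(C_1)$ and $P=P_0$, is the
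assertion.
\end{proof}

\subsection{The Galois action}

\begin{proposition}\label{prop:galois}
The points $x(\ag)$ are algebraic. If $\sigma\in\Aut(\CC/\Kr)$ restricts to
$[\ag]$ on the ray class field modulo $NF$, then $\sigma(x(1))=x(\ag)$.
\end{proposition}

\begin{proof}
Scale each point so that one of its coordinates is~$1$. Among the coordinates
of $x(\ag)$, choose a transcendence basis $z_1,\ldots,z_l$ over $\Kr$ of the
field that they generate. Each coordinate is a root of a monic polynomial
over $\Kr(z_1,\ldots,z_l)$. For almost all $\pg$, the coefficients of these
polynomials have absolute value at most $1$ for the $\pg$-adic Gauss norm.
Take such a $\pg$ that is good, and extend the Gauss norm to~$\CC$. Then all
coordinates have absolute value at most~$1$. If $m$ is the order of the ray
class of $\pg$, then Lemma~\ref{lem:ray} and Proposition~\ref{prop:frobenius}
give
\[
x(\ag)=x(\ag\pg^m)\equiv x(\ag)^{p^m}.
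\]
If $l>0$, this is impossible, because $z_1^{p^m}-z_1$ has Gauss norm~$1$. So
$x(\ag)$ is algebraic.

Now let $L\subset\CC$ be a finite Galois extension of $\Kr$ containing the
ray class field and the coordinates of $x(1)$ and~$x(\ag)$. By Chebotarev's
theorem, $\sigma|_L$ is the Frobenius element of infinitely many primes $\Pg$
of $L$ that lie over good primes~$\pg$. Each such $\pg$ is in the ray class
of~$\ag$. Extending the $\Pg$-adic absolute value to $\CC$, we find
\[
\sigma(x(1))\equiv x(1)^p\equiv x(\pg)=x(\ag)\pmod{\Pg}.
\]
Two points of $\PP^n(L)$ that are congruent modulo infinitely many primes are
equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The assertions about $M$ are in~\eqref{eq:M}. Replacing $C$ by $\gamma C$
with $\gamma\in\Sp(\ZZ)$ replaces $(M,U)$ by $(\gamma M,U\gamma^{-1})$, and
leaves $f^U(M\tau)$ unchanged. So we may assume that $C$ is normalised, that
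is, $U=i(N(\ag))$.

Write $f=f_1/f_2$ as in the definition of~$\FN$. After multiplying both forms
by $f_2^{k-1}$, their weight is divisible by $k$, so $f$ is a rational
function on~$V$. It is holomorphic at $x(1)$. It is therefore regular there,
since the analytic local ring is faithfully flat over the algebraic
one~\cite{serre}. So there are homogeneous polynomials $Q_1,Q_2$ over $\CC$
of equal degree with
\[
f_1\,Q_2(h_0,\ldots,h_n)=f_2\,Q_1(h_0,\ldots,h_n),\qquad Q_2(x(1))\neq0 .
\]
Let $\sigma\in\Aut(\CC/\Kr)$ extend $[\ag]$, so that
$\sigma(\zeta_N)=\zeta_N^{N(\ag)}$. Apply $\sigma$ to the Fourier
coefficients in this identity. As $\sigma(h_i)=h_i$, we find that $f^U$ is
the function $\sigma(Q_1)/\sigma(Q_2)$ on~$V$. By
Proposition~\ref{prop:galois}, its denominator is non-zero at
$x(\ag)=\sigma(x(1))$, and
\[
f^U(\tau(C))=\frac{\sigma(Q_1)}{\sigma(Q_2)}\bigl(\sigma(x(1))\bigr)
=\sigma(f(\tau)).
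\]
For $\ag=(1)$ and $C=B$, this says that $f(\tau)$ is fixed by every
automorphism of $\CC$ over the ray class field. So $f(\tau)$ lies in that
field, and in general $\sigma(f(\tau))=f(\tau)^{[\ag]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Apply Theorem~\ref{thm:general} with $C=\mu^{-1}B$. Then $M=[\mu]^{-1}$, and
$\tau(C)=\tau$ as in~\eqref{eq:scale}.
\end{proof}

\subsection{The ideal group}

\begin{proof}[Proof of Theorem~\ref{thm:idealgroup}]
By Theorem~\ref{thm:general}, the field $\mathcal{H}(N)$ is contained in the
ray class field modulo~$NF$. It remains to find the kernel of the Artin map.

We first note that if $\ag\in I(NF)$ and $\NO(\ag)=\mu\OO$, then
\begin{equation}\label{eq:modstar}
\mu\equiv1\modstar N\OO
\iff \mu-1\in N\ZZ'\OO
\iff [\mu]\equiv1\pmod N .
\end{equation}
Indeed, $\mu$ is a unit of $\ZZ'\OO$, and a non-zero element of $\OO$ is a
unit of $\ZZ'\OO$ exactly when it is invertible modulo~$NF\OO$. So $\mu=a/b$
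for two such elements, and the first equivalence follows from
$\OO\cap N\ZZ'\OO=N\OO$. The second holds because $\ZZ'\OO$ is the multiplier
ring of~$\ZZ'\bg$.

By \eqref{eq:modstar} and Theorem~\ref{thm:special}, the group $\HO(N)$ acts
trivially on $\mathcal{H}(N)$. Conversely, suppose that $[\ag]$ acts
trivially. The field $\FN$ contains $\zeta_N$ and the quotients $h_i/h_j$, so
$N(\ag)\equiv1\pmod N$ and $x(\ag)=x(1)$. Hence some normalised basis $C=MB$
for $\ag$ has $\tau(C)=\tau(B)$, and $M\equiv1\pmod N$. Then
$\Phi(C)=\Phi(B)\lambda$ with $\lambda\in\GL_g(\CC)$. The map $\lambda$
preserves $\Phi(K)$, so it lies in the endomorphism algebra of
$\CC^g/\Phi(\bg)$. By primitivity, $C=\mu^{-1}B$ for some $\mu\in K^\times$.

The basis $C$ is symplectic for both $E_{N(\ag)\xi}$ and
$E_{\mu\overline{\mu}\xi}$, so $\mu\overline{\mu}=N(\ag)$. The invertible
ideal $\cg=\mu^{-1}\NO(\ag)$ satisfies $\cg\bg=\bg$. So $\cg$ and $\cg^{-1}$
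are both contained in $\OO$, which gives $\NO(\ag)=\mu\OO$. Finally
$[\mu]=M^{-1}\equiv1\pmod N$, and \eqref{eq:modstar} shows that
$\ag\in\HO(N)$.
\end{proof}

\begin{remark}
Primitivity was used only in the last proof. Theorems \ref{thm:general}
and~\ref{thm:special} therefore hold for all CM types of~$K$.
\end{remark}

\end{document}
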